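\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremnn}{Theorem}
\newtheorem*{corollaryn}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\wcom}{\widehat{\mathbb{C}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}

\title[McMullen-like Julia sets: a short proof]{McMullen-like Julia sets in a Chebyshev-Halley family: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canela, Garijo and Roesch proved that, near a degenerate parameter, the second iterate of the Chebyshev-Halley map of $z^3-1$ is quasiconformally conjugate on an annulus to a McMullen map $z^4+\lambda/z^2$. We give a short proof of their theorem, valid on an explicit disk of parameters. We write the second iterate as a composition of two maps, extend each of them from a round disk to the sphere by one formula, and straighten the two extensions together.
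\end{abstract}

\maketitle

\section*{Introduction}

Many root-finding algorithms turn a polynomial into a rational map $R$, and fail on the Julia set $\J(R)$. A useful way to describe $\J(R)$ is to find inside it the Julia set of a simpler map. Douady and Hubbard \cite{DH} did this for Newton's method, with quadratic polynomials as models. J.~Canela, A.~Garijo and P.~Roesch \cite{CGR} found a family of algorithms for which the models are the \emph{McMullen maps} $M_\lambda(z)=z^4+\lambda/z^2$. It is the family
\begin{equation}\label{eq:Ra}
R_a(z)=\frac{2az^6+(15-a)z^3+3-a}{3z^2\,(5-a+(1+a)z^3)}
\end{equation}
of Chebyshev-Halley methods for $z^3-1$, near the parameter $a=0$ at which it degenerates. The purpose of this paper is to give a simpler proof of their main theorem and of its corollary. They state both results for some neighbourhood $\Lambda$ of $0$. We prove them for
\[
\Lambda=\{a\in\C : |a|\le 1/20\}.
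\]

\begin{theoremnn}
For every $a\in\Lambda\setminus\{0\}$ there is an annulus on which $R_a^2$ is quasiconformally conjugate to a McMullen map $M_{\lambda(a)}$.
\end{theoremnn}

The precise statement is Theorem~A in \S\ref{sec:MCM}.

\begin{corollaryn}
For every $a\in\Lambda\setminus\{0\}$ the set $\J(R_a)$ contains a quasiconformal copy of $\J(M_{\lambda(a)})$. Cantor sets, Cantor sets of circles and Sierpinski carpets all occur among these copies.
\end{corollaryn}

The only earlier proof that we know is the one in \cite{CGR}. (The McMullen-like mappings of Garijo and Godillon \cite{GG} are a different notion, modelled on the case of a Cantor set of circles.) That proof builds a curve from internal rays and equipotentials of $R_0$, shows with polynomial-like maps that it is a quasicircle, and follows it and its preimages by holomorphic motions. It then glues in two model maps by Riemann maps and quasiconformal interpolation. Finally, it identifies the resulting rational map by a computation with its critical values.

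The proof below needs none of these steps. It rests on two observations.
\begin{itemize}
\item The map $R_a^2$ is the composition of $1/R_a(z)$ and $R_a(1/z)$. On the disk $|z|\le 2/5$ both factors have the form $\eps/z+z^2q(z)$. Reflecting the argument of $q$ in the boundary circle extends them to quasiregular maps of the sphere.
\item If the factors are kept apart during the straightening, they become $bz^2$ and $b'z^2+b''/z$. Their composition is visibly a McMullen map, up to scaling.
\end{itemize}
The only deep result used in the proof of Theorem~A is the Measurable Riemann Mapping Theorem.

Several ingredients come from earlier work. The surgery scheme is that of \cite{DH}. Carrying the rotational symmetry through the surgery is an idea of \cite{CGR}, where the two halves of $R_a^2$ also serve to count degrees and critical values. Extension by reflecting the variable is a classical device for univalent functions \cite{Kr,FKZ}. Simultaneous straightening of several maps is standard in the polynomial-like setting \cite{IK}. Lemma~\ref{lem:mu} is an easy case, proved directly here, of the theorem of Sullivan and Hinkkanen on uniformly quasiregular maps \cite{Su,Hi}.

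\medskip
In \S\ref{sec:CH} we factor $R_a^2$. In \S\ref{sec:MCM} we recall what is needed about McMullen maps and state Theorem~A. We extend the two factors in \S\ref{sec:ext} and prove Theorem~A in \S\ref{sec:surgery}. The Corollary is proved in \S\ref{sec:further}.

\section{The Chebyshev-Halley family}\label{sec:CH}

The Chebyshev-Halley method with parameter $\alpha\in\C$ for a polynomial $p$ is the iteration of
\[
z\longmapsto z-\left(1+\frac{L(z)}{2(1-\alpha L(z))}\right)\frac{p(z)}{p'(z)},
\qquad L=\frac{p\,p''}{(p')^2}.
\]
For $p(z)=z^3-1$ and $a=5-4\alpha$ this is the map \eqref{eq:Ra}. The map $R_0$ exchanges $0$ and $\infty$, so it is natural to use the coordinate $1/z$ at every other step. We write
\[
R_a^2=f_2\circ f_1,\qquad f_1(z)=\frac1{R_a(z)},\qquad f_2(z)=R_a\!\left(\frac1z\right).
\]
Here and below $a\in\Lambda$, and the dependence on $a$ is often left out of the notation. From \eqref{eq:Ra} we get
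\begin{equation}\label{eq:fj}
f_j(z)=\frac{\eps_j}{z}+z^2q_j(z),\qquad \eps_1=0,\qquad \eps_2=\frac{2a}{3(1+a)},
\end{equation}
where, with $t=z^3$,
\begin{equation}\label{eq:qj}
q_1=\frac{15-3a+(3+3a)t}{3-a+(15-a)t+2at^2},\qquad
q_2=\frac{15-a-3\eps_2(5-a)+(3-a)t}{3+3a+(15-3a)t}.
\end{equation}

\section{McMullen maps and the main result}\label{sec:MCM}

Let $\lambda\neq0$ and $\zeta=e^{2\pi i/3}$. The point $\infty$ is a super-attracting fixed point of $M_\lambda$, and $M_\lambda(0)=\infty$. The critical points other than $0$ and $\infty$ are the solutions of $z^6=\lambda/2$. Their images are the three \emph{free critical values}, which differ by powers of $\zeta$. Since $M_\lambda(\zeta z)=\zeta M_\lambda(z)$, these three values have symmetric orbits. The next theorem is used only in \S\ref{sec:further}.

\begin{theoremnn}[Escape Trichotomy \cite{DLU}; McMullen \cite{McM}]
If the free critical values of $M_\lambda$ tend to $\infty$ under iteration, then $\J(M_\lambda)$ is a Cantor set, a Cantor set of circles or a Sierpinski carpet. It is a Cantor set when they lie in the immediate basin of $\infty$. For all sufficiently small $\lambda\ne0$ they tend to $\infty$ and $\J(M_\lambda)$ is a Cantor set of circles.
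\end{theoremnn}

Our main result is \cite[Theorem~A]{CGR}, with an explicit neighbourhood and a uniform bound on the dilatation.

\begin{theoremA}
There is $K<\infty$ with the following property. For every $a\in\Lambda\setminus\{0\}$ there exist $\lambda(a)\neq0$, a $K$-quasiconformal map $\varphi_a:\wcom\to\wcom$ and an annulus $A_a$ such that
\[
\varphi_a\bigl(R_a^2(z)\bigr)=M_{\lambda(a)}\bigl(\varphi_a(z)\bigr)\quad\text{for all } z\in A_a,
\qquad\text{and}\qquad
\varphi_a^{-1}\bigl(\J(M_{\lambda(a)})\bigr)\subset A_a .
\]
\end{theoremA}

\section{Extension of the maps $f_1$ and $f_2$}\label{sec:ext}

Fix $r=2/5$ and $D=\{|z|<r\}$. The following lemma is the only estimate on $R_a$ that Theorem~A requires.

\begin{lemma}\label{lem:est}
For $a\in\Lambda$ and $j=1,2$, the function $q_j$ is holomorphic on $\overline D$, and there
\[
|\eps_j|\le\frac1{25},\qquad |q_j(z)|\ge\frac{10}3,\qquad
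\left|\frac{zq_j'(z)}{q_j(z)}\right|\le\frac74\,\frac{|z|}{r}.
\]
\end{lemma}

\begin{proof}
We have $|\eps_2|\le 2/57<1/25$. Let $P(t)/S(t)$ be either fraction in \eqref{eq:qj}. Since $|a|\le0.05$ and $|t|\le0.064$, the triangle inequality gives
\[
|P-15|\le1,\qquad |tP'|\le0.21,\qquad |S-3|\le1.2,\qquad |tS'|\le1 .
\]
Hence $S\neq0$, $|q_j|\ge 14/4.2=10/3$, and $|zq_j'/q_j|\le3\,(0.21/14+1/1.8)<7/4$. The Schwarz Lemma provides the factor $|z|/r$.
\end{proof}

\begin{definition}\label{def:F}
Let $z^*=z$ if $|z|\le r$, and $z^*=r^2/\bar z$ if $|z|\ge r$. We define
\[
F_j(z)=\frac{\eps_j}{z}+z^2q_j(z^*),\qquad F_j(\infty)=\infty,\qquad F=F_2\circ F_1 .
\]
\end{definition}

Thus $F_j=f_j$ on $\overline D$. Since $(\zeta z)^*=\zeta z^*$ and $q_j$ is a function of $z^3$, we have
\begin{equation}\label{eq:sym}
F_j(\zeta z)=\zeta^2F_j(z),\qquad F(\zeta z)=\zeta F(z).
\end{equation}

Recall that a continuous map $g:\wcom\to\wcom$ is \emph{quasiregular} if, in local charts, it lies in $W^{1,2}_{\rm loc}$ and satisfies $|\dbar g|\le k|\partial g|$ almost everywhere, for some $k<1$. We write $\mu_g=\dbar g/\partial g$.

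\begin{lemma}\label{lem:ext}
The maps $F_j$ are quasiregular and have local degree $2$ at $\infty$. Moreover,
\begin{enumerate}[i)]
\item $|F_j(z)|\ge\frac{13}{12}|z|$ for $|z|\ge r$;
\item $|\mu_{F_j}(z)|\le\frac{28}{29}\,r/|z|$ for $|z|>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:est}. For $|z|\ge r$,
\[
\frac{|F_j(z)|}{|z|}\ge\frac{10}{3}\,r-\frac1{25r^2}=\frac{13}{12}.
\]
For $|z|>r$ the function $z^*$ is antiholomorphic, so
\[
\partial F_j=2zq_j(z^*)-\frac{\eps_j}{z^2},\qquad
\dbar F_j=-\frac{z^2}{\bar z}\,z^*q_j'(z^*).
\]
Dividing both by $zq_j(z^*)$ we find
\[
|\mu_{F_j}(z)|\le\frac{\frac74\,|z^*|/r}{2-\frac1{25r^3}\cdot\frac3{10}}=\frac{28}{29}\,\frac r{|z|}.
\]
Near $w=0$ we have $1/F_j(1/w)=w^2/\bigl(q_j(r^2\bar w)+\eps_jw^3\bigr)$, so $F_j$ is smooth at $\infty$ and has local degree $2$ there. As a map of the sphere, $F_j$ is therefore continuous, and smooth up to the boundary on both sides of $\partial D$. So it is Lipschitz. It is holomorphic on $D$, and ii) shows that it is quasiregular.
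\end{proof}

\section{Surgery construction and proof of Theorem A}\label{sec:surgery}

We use the following standard facts (see \cite[Chapter~1]{BF}). Nonconstant quasiregular maps are closed under composition, and their preimages of null sets are null. Such a map $g$ pulls back a Beltrami coefficient $\mu$ to
\[
g^*\mu=\frac{\dbar g+(\mu\circ g)\,\overline{\partial g}}{\partial g+(\mu\circ g)\,\overline{\dbar g}} .
\]
We have $g^*0=\mu_g$ and $(g\circ h)^*=h^*g^*$. For almost every $z$, the rule $\mu(g(z))\mapsto g^*\mu(z)$ is an isometry for the hyperbolic distance $d$ of the unit disk. If $g^*0=0$, then $g$ is rational (Weyl's Lemma). If $\|\mu\|_\infty<1$, there is a quasiconformal homeomorphism $\varphi$ of $\wcom$ which fixes $0,1,\infty$ and satisfies $\varphi^*0=\mu$ (Measurable Riemann Mapping Theorem).

Let $\rho(z)=\zeta z$.

\begin{lemma}\label{lem:mu}
There is a Beltrami coefficient $\mu$ such that $F^*\mu=\mu=\rho^*\mu$ and $\|\mu\|_\infty\le k$, where $k<1$ does not depend on $a$.
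\end{lemma}

\begin{proof}
Read the index of $F_n$ modulo $2$. Put $G_0=\mathrm{id}$ and $G_n=F_n\circ\dots\circ F_1$, so that $G_{2n}=F^n$. Since $\mu_{G_n}=G_n^*0$ and $\mu_{G_{n+1}}=G_n^*\mu_{F_{n+1}}$, for almost every $z$ and all $n$ we have
\[
d\bigl(\mu_{G_n}(z),\mu_{G_{n+1}}(z)\bigr)=d\bigl(0,\mu_{F_{n+1}}(G_n(z))\bigr).
\]
The right side vanishes while $G_n(z)\in D$. Once $G_n(z)$ has left $D$, its modulus grows by a factor of at least $13/12$ at each step, by Lemma~\ref{lem:ext}~i). By Lemma~\ref{lem:ext}~ii), the sum of these distances over all $n$ is at most
\[
C=\sum_{i\ge0}d\left(0,\tfrac{28}{29}\left(\tfrac{12}{13}\right)^{i}\right)<\infty .
\]
Hence $\mu_{G_n}$ converges almost everywhere to some $\mu$ with $d(0,\mu)\le C$. We have $F^*\mu_{F^n}=\mu_{F^{n+1}}$, and $\rho^*\mu_{F^n}=\mu_{F^n}$ by \eqref{eq:sym}. Letting $n\to\infty$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem A]
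Let $a\in\Lambda\setminus\{0\}$, take $\mu$ from Lemma~\ref{lem:mu}, and put $\nu=F_2^*\mu$. Then $F_1^*\nu=\mu$, and $\rho^*\nu=\nu$ by \eqref{eq:sym}. Let $\varphi$ and $\psi$ be quasiconformal maps fixing $0,1,\infty$ with $\varphi^*0=\mu$ and $\psi^*0=\nu$. By Weyl's Lemma,
\[
Q_1=\psi\circ F_1\circ\varphi^{-1}\qquad\text{and}\qquad Q_2=\varphi\circ F_2\circ\psi^{-1}
\]
are rational. Likewise $\psi\circ\rho\circ\psi^{-1}$ and $\varphi\circ\rho\circ\varphi^{-1}$ are M\"obius maps. They fix $0$ and $\infty$ and have order $3$, so each is the multiplication by a primitive third root of unity.

We now identify $Q_1$ and $Q_2$. The only zero of $F_1$ is $0$, with local degree $2$, and its only pole is $\infty$. Therefore $Q_1(z)=bz^2$ with $b\ne0$. Since $\eps_2\neq0$, the poles of $F_2$ are $0$ and $\infty$, with local degrees $1$ and $2$. Therefore
\[
Q_2(z)=b_2z^2+b_1z+b_0+\frac{b_{-1}}z,\qquad b_2b_{-1}\neq0 .
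\]
By \eqref{eq:sym}, $Q_2(\omega z)$ is a constant multiple of $Q_2(z)$ for a primitive third root of unity $\omega$. So the exponents that occur in $Q_2$ are congruent modulo $3$, which means that $b_1=b_0=0$. It follows that
\begin{equation}\label{eq:straight}
\varphi\circ F\circ\varphi^{-1}(z)=Q_2(bz^2)=\beta z^4+\frac{\gamma}{z^2},\qquad \beta\gamma\ne0 .
\end{equation}
Choose $s$ with $s^3=\beta$, and put $\varphi_a=s\varphi$ and $\lambda(a)=\beta\gamma$. Then $\varphi_a$ is $K$-quasiconformal with $K=(1+k)/(1-k)$, and
\[
\varphi_a\circ F=M_{\lambda(a)}\circ\varphi_a\quad\text{on }\wcom .
\]

It remains to find the annulus. Let $U=F_1^{-1}(D)$. It is a Jordan domain containing $0$, because $\varphi(U)$ is the preimage under $bz^2$ of $\psi(D)$, a bounded Jordan domain containing $0$. By Lemma~\ref{lem:ext}~i) we have $U\subset D$, so
\[
F=f_2\circ f_1=R_a^2\quad\text{on }U.
\]
By the same lemma, every point outside $U$ tends to $\infty$ under $F$. Also $F(0)=\infty$. The compact set $X_a=\varphi_a^{-1}(\J(M_{\lambda(a)}))$ is therefore contained in $U\setminus\{0\}$. We take $A_a=U\setminus\{|z|\le\delta\}$ with $\delta>0$ small.
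\end{proof}

\section{Further results}\label{sec:further}

In this section we prove the Corollary. We keep the notation of \S\ref{sec:surgery}.

\begin{proposition}\label{prop:inclusion}
If $a\in\Lambda\setminus\{0\}$, then $X_a\subset\J(R_a)$.
\end{proposition}

\begin{proof}
The set $X_a$ is $F$-invariant, and $F=R_a^2$ on a neighbourhood of it. Being a repelling periodic point is invariant under local topological conjugacy \cite[\S8]{Mi}. So $\varphi_a^{-1}$ sends the repelling periodic points of $M_{\lambda(a)}$ into the closed set $\J(R_a)$. These points are dense in $\J(M_{\lambda(a)})$.
\end{proof}

Next we locate the free critical values. Differentiating \eqref{eq:Ra} gives
\[
R_a'(z)=\frac{2\,(z^3-1)^2\,\bigl(a(1+a)z^3-(3-a)(5-a)\bigr)}{3z^3\,(5-a+(1+a)z^3)^2}.
\]
So for $a\in\Lambda\setminus\{0\}$ the map $R_a$ has three critical points $c$, with three distinct images $v=R_a(c)$, given by
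\begin{equation}\label{eq:crit}
c^3=\frac{(3-a)(5-a)}{a(1+a)},\qquad v=ac\,\frac{25-6a+a^2}{(1+a)(5-a)^2}.
\end{equation}
Since $|1/c|^3<0.004<r^3$, the points $1/c$ lie in $D$ and are critical points of $F_2$. Hence the three points $\varphi_a(v)$ are the free critical values of $M_{\lambda(a)}$.

\begin{proposition}\label{prop:three}
The set $\J(M_{\lambda(a)})$ is
\begin{enumerate}[i)]
\item a Cantor set of circles for all sufficiently small $a\neq0$;
\item a Cantor set for all real $a\in\Lambda$ close to $-1/20$;
\item a Sierpinski carpet for some $a\in(-1/20,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) By the theorem recalled in \S\ref{sec:MCM}, it is enough to show that $\lambda(a)\to0$ as $a\to0$. The maps $\varphi$ in \eqref{eq:straight} are $K$-quasiconformal and fix $0,1,\infty$. So every sequence $a_n\to0$ has a subsequence along which they converge uniformly to a homeomorphism of $\wcom$. The maps $F$ converge, locally uniformly on $\C\setminus\{0\}$, to the map $F$ of the parameter $a=0$, which is continuous and fixes $0$. Thus along the subsequence $\beta z^4+\gamma/z^2$ converges locally uniformly on $\C\setminus\{0\}$ to a function that is bounded near $0$. Hence $\beta$ converges and $\gamma\to0$, so $\lambda(a)=\beta\gamma\to0$.

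ii) For $a\in[-1/20,0)$, let $v_a>0$ be the value in \eqref{eq:crit} that corresponds to the real root $c<0$. It is continuous in $a$. At $a=-1/20$ we have $c<-6.8$, and the last fraction in \eqref{eq:crit} exceeds $1.04$. So $v_a>0.35$ for $a$ at or near $-1/20$. If $|z|\ge0.35$, then $|F_1(z)|\ge\frac{10}3(0.35)^2>r$. The connected set $\{|z|\ge0.35\}\cup\{\infty\}$ therefore tends to $\infty$ under $F$, and $\varphi_a(v_a)$ lies in the immediate basin of $\infty$.

iii) For $a\in[-1/20,0)$ the functions $q_j$ are positive on $[-r,r]$. Hence $w_a=F_1(v_a)$ is positive, and
\[
F(v_a)=\frac{\eps_2}{w_a}+w_a^2\,q_2(w_a^*)
\]
is real and continuous in $a$. At $a=-1/20$ we have $w_a>r$, so $F(v_a)>\frac{10}3r^2-\frac1{25r}>0$. As $a\to0^-$ we have $v_a^3\sim15a^2$, $w_a=O(|a|^{4/3})$ and $\eps_2\sim2a/3$, so $F(v_a)\to-\infty$. Therefore $F(v_a)=0$ for some $a\in(-1/20,0)$. For this parameter all critical orbits of $M_{\lambda(a)}$ land on $\infty$. A postcritically finite rational map has a connected Julia set, so the Escape Trichotomy leaves only the Sierpinski carpet.
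\end{proof}

Propositions~\ref{prop:inclusion} and~\ref{prop:three} prove the Corollary.

\begin{remark}
The annulus constructed in \cite{CGR} is mapped by $R_a^2$ properly, with degree $6$, onto a disk. We can arrange this too, by taking $A_a=F^{-1}(D)$. This set lies in $U$ by Lemma~\ref{lem:ext}~i), and it contains $X_a$ because $F(X_a)=X_a\subset D$. For $a\in\Lambda\setminus\{0\}$, \eqref{eq:crit} gives $|ac|<0.35$ and $|v|<1.1\,|ac|<r$. So $\infty$ is the only critical value of $M_{\lambda(a)}$ in the closed Jordan disk $\wcom\setminus\varphi_a(D)$. The preimage of this disk consists of two disjoint closed Jordan disks, one around each pole. Hence $F^{-1}(D)$ is an annulus, and $R_a^2:F^{-1}(D)\to D$ is proper of degree $6$.
\end{remark}

\end{document}
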